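\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\VolB}{VolB}
\DeclareMathOperator{\tr}{tr}

\title{\bf Local mollification in three dimensions\\ by a single closed Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon and Topping proved that a ball in a Riemannian three-manifold, with
Ricci curvature and volume bounded below, can be smoothed in its interior
by a Ricci flow with uniform estimates. Their construction restarts the
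flow an uncontrolled number of times, and rests on a local theory of
incomplete flows. We give a short proof that uses one Ricci flow on one
closed manifold. A conformal change places the interior of the ball in a
closed manifold on which $\Ric+\nabla^2f$ is bounded below for a function
$f$ with bounded gradient. The tensor maximum principle and an average over
geodesics show that this is enough to control the flow.
\end{abstract}

\tableofcontents

\section{Introduction}

Ricci flow is a natural way to smooth a metric, but it is a global process,
and often one has information about the metric only on a single ball. In
dimension three this obstacle was overcome by Simon and Topping \cite{ST2},
building on their paper \cite{ST1} and on work of Hochard \cite{Ho}. Our
purpose is to give a simpler proof of their main result, which is the
following.

\begin{thm}[Mollification theorem, {\cite[Theorem 1.1]{ST2}}]\label{moll}
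Given $\alpha_0,v_0>0$ and $\ep\in(0,1/10)$, there are constants
$T,v,\alpha,c_0>0$ with the following property. Let $(M^3,g_0)$ be a
Riemannian manifold, not necessarily complete, with
$B_{g_0}(x_0,1)\subset\subset M$ and
\begin{equation}\label{hyp}
\Ric_{g_0}\geq-\alpha_0\ \text{ on }B_{g_0}(x_0,1),\qquad
\VolB_{g_0}(x_0,1)\geq v_0 .
\end{equation}
Then $\B:=B_{g_0}(x_0,1-\ep)$ carries a Ricci flow $g(t)$, $t\in[0,T]$,
with $g(0)=g_0$, such that for every $t\in[0,T]$:
\begin{compactenum}[(i)]
\item $B_{g(t)}(x_0,1-2\ep)\subset\subset\B$ and
$\VolB_{g(t)}(x_0,1-2\ep)\geq v$.
\item $\Ric_{g(t)}\geq-\alpha$ on $\B$.
\item If $t>0$, then $|\Rm|\leq c_0/t$ and
$|\nabla^k\Rm|\leq C(k,\alpha_0,v_0,\ep)\,t^{-1-k/2}$ on $\B$, for all
$k\in\mathbb N$.
\item If $x,y\in B_{g(s)}(x_0,\frac12-2\ep)$ for some $s\in[0,T]$, then
$x,y\in B_{g(t)}(x_0,\frac12-\ep)$, their distance in $(\B,g(t))$ is
attained by a geodesic in $B_{g(t)}(x_0,1-2\ep)$, and
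\begin{gather*}
d_{g_0}(x,y)-\beta\sqrt{c_0t}\leq d_{g(t)}(x,y)\leq e^{\alpha t}d_{g_0}(x,y),\\
d_{g_0}(x,y)\leq\gamma\,\big[d_{g(t)}(x,y)\big]^{\frac1{1+4c_0}}.
\end{gather*}
Here $\beta\geq1$ is universal and $\gamma$ depends only on $c_0$.
\end{compactenum}
\end{thm}

\begin{rmk}
Manifolds are connected and have no boundary, and $\VolB_g(x,r)$ is the
volume of $B_g(x,r)$. We write $R$ for the scalar curvature and $|\Rm|$ for
the full tensor norm, so that $-2|\Rm|\leq\Ric\leq2|\Rm|$ and
$|R|\leq6|\Rm|$. Along a flow, $d_t$, $B_t$ and $\mu_t$ denote the distance,
balls and measure of $g(t)$.
\end{rmk}

\begin{rmk}
Our proof shows a little more: $g(t)$ is the restriction to $\B$ of a Ricci
flow on a closed manifold, and (iii) holds on the whole of that manifold.
The original construction does not provide a complete ambient flow; see
\cite[Remark 5.1]{ST2}.
\end{rmk}

The proof in \cite{ST2} follows a scheme introduced by Hochard. One
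completes the metric conformally, runs Shi's noncompact flow for a short
time, discards a boundary layer, and starts again. To continue the induction
one needs estimates for incomplete flows. These are the local curvature,
Ricci and volume lemmata of \cite{ST1}, which in turn need local
point-picking and control on the nesting of balls. Later treatments
\cite{Lai,LT} obtain the lower curvature bound from localised heat kernel
estimates instead. To our knowledge every existing proof retains the
induction, and it remains the standard method; see for example
\cite[\S5]{DHP}.

We dispense with the induction, and with it the need to estimate incomplete
flows. The apparent obstruction to making just one conformal change, at time
zero, is that the new Ricci tensor contains the Hessian of the conformal
factor, over which \eqref{hyp} gives no pointwise control. However, for
$\tilde g=e^{2f}g$ in dimension three,
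\begin{equation}\label{conf}
\Ric_{\tilde g}+\nabla^2_{\tilde g}f=\Ric_g-df\otimes df-(\Delta_gf)\,g,
\end{equation}
and Laplacian comparison is enough to bound the right-hand side from below.
It is therefore sufficient to flow \emph{closed} manifolds under a
Bakry--\'Emery hypothesis.

\begin{thm}[Closed existence theorem]\label{closed}
Let $K\geq1$, and let $(N^3,\tilde g)$ be a closed manifold with a smooth
function $f_0$ such that
\begin{gather}
\Ric_{\tilde g}+\nabla^2f_0\geq-K,\qquad|\nabla f_0|\leq K,\label{BE}\\
K^{-1}r^3\leq\VolB_{\tilde g}(x,r)\leq Kr^3
\qquad\text{for all }x\in N,\ 0<r\leq1/K.\label{ahl}
\end{gather}
There are $T\in(0,1]$ and $A,L\geq1$, depending only on $K$, such that the
Ricci flow with $g(0)=\tilde g$ exists on $[0,T]$, and for $t\in(0,T]$ we
have $|\Rm|\leq A/t$, $\Ric\geq-L/\sqrt t$ and
\begin{equation}\label{vol}
\mu_t\big(B_0(x,\rho)\big)\geq\frac{\rho^3}{2K}
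\qquad\text{for all }x\in N,\ \ t^{1/3}\leq\rho\leq\frac1{4K}.
\end{equation}
\end{thm}

The key to this theorem is that if $f$ evolves by the heat equation, then
$\Ric+\nabla^2f$ solves the same linear equation as $\Ric$, while
$|\nabla^2f|$ is integrable in time. Hamilton's maximum principle then gives
the bound $\Ric\geq-L/\sqrt t$, and a second use of the same computation
improves it to $\Ric\geq-\alpha$ on $\B$. The volume bound comes from
integrating the second variation inequality over the unit tangent bundle.

Several of the ideas have earlier sources. A single conformal change was
used by Bamler, Cabezas-Rivas and Wilking \cite[\S5]{BCW} to reduce a local
problem to a global one, in a setting where sectional curvature is bounded
below and Hessian comparison applies. That a cut-off conformal factor
respects Bakry--\'Emery lower bounds is the principle behind Sturm's
localisation by time change \cite[\S4]{St}; see also \cite{HS}. Correcting
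$\Ric$ by a small multiple of $Rg$ is due in this context to Simon
\cite{Si}. Proving a time-integrable bound before a uniform one is the plan
of the `double bootstrap' of \cite{ST1}, and our handling of the cut-off
resembles that in \cite{LT}. Lee \cite{Lee} flows closed manifolds under
Kato-type hypotheses, also by way of a time-integrable lower Ricci bound,
which he obtains from heat kernel estimates. The averaging in
Lemma \ref{int} is that of Smith \cite{Sm}; see also \cite{KZ}. The blow-up
in Lemma \ref{blow} is standard, and the H\"older estimate is proved as in
\cite[Lemma 3.1]{ST2}. What we believe to be new is the reduction to
Theorem \ref{closed}, the estimate of Lemma \ref{global}, and the use of
averaging to propagate volume bounds.

The best known application of Theorem \ref{moll} also becomes shorter to
derive, since only global compactness is now required.

\begin{cor}[Ricci limit spaces in 3D, {\cite[Corollary 1.5]{ST2}}]\label{limit}
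Let $(X,d_X,y)$ be a pointed Gromov--Hausdorff limit of complete
three-manifolds $(M_i,g_i,y_i)$ with $\Ric_{g_i}\geq-\alpha_0$ and
$\VolB_{g_i}(y_i,1)\geq v_0>0$. Then $X$ is a topological three-manifold
with bi-H\"older charts.
\end{cor}

No result of \cite{ST1}, \cite{ST2} or \cite{Ho} is assumed below. Besides
basic comparison geometry and the standard evolution equations, we quote four
classical facts, all of which are also behind the original proof.
\begin{compactenum}[(F1)]
\item On a closed manifold, Ricci flow exists for a short time, and can be
continued for as long as its curvature stays bounded \cite{H82}.
\item If a closed flow satisfies $|\Rm|\leq A/t$ on $(0,T]$, then
$|\nabla^k\Rm|\leq C(k,A)t^{-1-k/2}$. This is Shi's estimate \cite{Shi},
applied on $[t/2,t]$.
\item Suppose closed flows $(N_i,g_i(t),x_i)$ are defined on time intervals
exhausting $(a,b]$, with uniform curvature bounds on each compact
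subinterval and with $\inf_i\VolB_{g_i(b)}(x_i,1)>0$. Then a subsequence
converges smoothly, in the pointed sense, to a complete flow on $(a,b]$
\cite{H95c,CGT}.
\item A complete ancient three-dimensional flow of bounded curvature is flat
if, for some $\nu>0$, every ball of every radius $r$ at every time has
volume at least $\nu r^3$. Indeed, its sectional curvature is nonnegative by
Hamilton--Ivey pinching (see \cite[Corollary 2.4]{Ch}), and a nonflat
$\kappa$-solution has zero asymptotic volume ratio \cite[\S11.4]{P}.
\end{compactenum}

\section{Global and local lower Ricci bounds}\label{ricsect}

In this section and the next, $g(t)$ is a Ricci flow on a closed
three-manifold $N$ for $t\in[0,T]$, where $T\leq1$, and we assume that for
some $A\geq1$,
\begin{equation}\label{decay}
|\Rm|\leq A/t\qquad\text{on }N\times(0,T].
\end{equation}
Let $\Box=\nabla_t-\Delta$, where $\nabla_t$ is $\partial_t$ on functions and
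$(\nabla_th)_{ij}=\partial_th_{ij}+R_{ik}h_{kj}+R_{jk}h_{ik}$ on symmetric
two-tensors. Thus $\nabla_tg=0$. The Lichnerowicz heat equation reads
\begin{equation}\label{lich}
\Box h_{ij}=2R_{ikjl}h_{kl},
\end{equation}
with the convention that $R_{1212}$ is a sectional curvature. It is solved by
$\Ric$, and by $\nabla^2u$ whenever $\Box u=0$; see \cite[Chapter 2]{CLN}.

\begin{lemma}[Hessian estimate]\label{hess}
If $\Box u=0$, and $|\nabla u|\leq K$ at $t=0$, then for $t\in(0,T]$,
$$|\nabla u|\leq K,\qquad|\nabla^2u|\leq K\sqrt{3A/t},\qquad
|u(\cdot,t)-u(\cdot,0)|\leq6K\sqrt{At}.$$
\end{lemma}

\begin{proof}
Bochner's formula gives $\Box|\nabla u|^2=-2|\nabla^2u|^2$, and \eqref{lich}
gives $\Box|\nabla^2u|^2\leq4At^{-1}|\nabla^2u|^2$. Hence $|\nabla u|^2$ and
$t|\nabla^2u|^2+(2A+1)|\nabla u|^2$ are subsolutions of the heat equation,
which yields the first two bounds. For the third, integrate
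$|\partial_tu|=|\Delta u|\leq3K\sqrt{A/t}$.
\end{proof}

Both of our lower Ricci bounds come from the following computation.

\begin{lemma}[Touching lemma]\label{touch}
Let $h=\Ric+H$ solve \eqref{lich}, and put $P=\tr h$. Let $b>0$ and
$\eta\geq0$ be smooth functions near a point $(x,t)$ with $t>0$, and put
$\ell=b+\eta P$. Suppose that $S=h+\ell g$ is nonnegative near $(x,t)$ up to
time $t$, and has a null vector at $(x,t)$. Then at that point $P\geq-3b$,
$|h|\leq P+6\ell$, and
\begin{equation}\label{key}
\Box b+P\,\Box\eta\leq b(P+\ell)+2\langle\nabla\eta,\nabla P\rangle
+(4+2\eta)|H||h|.
\end{equation}
\end{lemma}

\begin{proof}
Diagonalise $h$ at $(x,t)$ in an orthonormal frame, with eigenvalues
$-\ell=h_1\leq h_2\leq h_3$. Since $P\geq-3\ell$, we have
$\ell\geq b-3\eta\ell$, and so $\ell>0$. If $P<0$ then $\ell\leq b$, so in
every case $P\geq-3b$. Summing $|h_i|\leq h_i+2\ell$ gives
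$|h|\leq P+6\ell$.

Let $\sigma=h_2+h_3=P+\ell$. In dimension three,
$R_{1212}+R_{1313}=R_{11}$ and $R_{1212}-R_{1313}=R_{22}-R_{33}$. Using
\eqref{lich}, its trace, and $R_{ii}=h_i-H_{ii}$, we find
\begin{align*}
(\Box h)_{11}&=R_{11}\sigma+(R_{22}-R_{33})(h_2-h_3)
\geq-\ell\sigma-4|H||h|,\\
\Box P&=2|h|^2-2\langle H,h\rangle\geq\sigma^2+2\ell^2-2|H||h|.
\end{align*}
The main terms combine, because $\sigma\geq-2\ell$, to give
$$-\ell\sigma+\eta(\sigma^2+2\ell^2)
=-b\sigma+\eta\ell(\sigma+2\ell)\geq-b\sigma.$$
On the other hand, as always in the tensor maximum principle,
$(\Box S)_{11}\leq0$ at $(x,t)$. That is,
$$(\Box h)_{11}+\eta\,\Box P+\Box b+P\,\Box\eta
-2\langle\nabla\eta,\nabla P\rangle\leq0,$$
and \eqref{key} follows.
\end{proof}

\begin{lemma}[Global lower Ricci bound]\label{global}
If $g(0)$ satisfies \eqref{BE} for some $f_0$ and $K\geq1$, then there is
$L=L(A,K)\geq1$ such that
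\begin{equation}\label{sqrt}
\Ric\geq-L/\sqrt t\qquad\text{on }N\times(0,T].
\end{equation}
\end{lemma}

\begin{proof}
Solve $\Box f=0$ with $f(\cdot,0)=f_0$, and put $H=\nabla^2f$ and
$h=\Ric+H$. Then $h$ solves \eqref{lich}, and $|H|\leq2K\sqrt{A/t}$ by
Lemma \ref{hess}. Define
$$\lambda=200K\sqrt A,\qquad\eta=\lambda\sqrt t,\qquad b=2K+16K\eta,\qquad
W=P+16K,$$
so that $\ell=b+\eta P=2K+\eta W$. We claim that $S=h+\ell g$ is positive for
$t\leq\tau:=(8\lambda)^{-2}$, that is, while $\eta\leq1/8$.

It is positive at $t=0$ by \eqref{BE}. If the claim fails, then
Lemma \ref{touch} applies at a first point of failure. There $b\leq4K$, so
$P\geq-12K$ and $W\geq4K$. Consequently $\ell\leq W$, $P+\ell\leq2W$ and
$|h|\leq7W$. The left-hand side of \eqref{key} equals $\eta'W$, and after
dividing by $W$ we obtain
$$100K\sqrt{A/t}=\eta'\leq8K+35|H|\leq78K\sqrt{A/t},$$
which is absurd.

Thus $\Ric\geq-|H|-2K-\lambda\sqrt t\,(P+16K)$ for $t\leq\tau$. Since
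$P=R+\Delta f\leq C(A,K)/t$, this gives \eqref{sqrt} for such $t$. For
$t\geq\tau$, we have $\Ric\geq-2A/\sqrt{\tau t}$ by \eqref{decay}.
\end{proof}

\begin{lemma}[Local lower Ricci bound]\label{local}
Suppose that \eqref{sqrt} holds, and that $\Ric_{g(0)}\geq-\alpha_0$ on
$B_0(x_0,r+\delta)$, where $\alpha_0,r,\delta>0$. Then there are
$\hat T,\alpha>0$, depending only on $A$, $L$, $\alpha_0$ and $\delta$, such
that $\Ric\geq-\alpha$ on $B_0(x_0,r)$ for $t\leq\min\{T,\hat T\}$.
\end{lemma}

\begin{proof}
Constants $C$ will depend only on $A$, $L$ and $\delta$. Choose a smooth
$\chi_0:N\to[-1,1]$ with $|\nabla\chi_0|\leq5/\delta$, equal to $1$ on
$B_0(x_0,r)$ and to $-1$ outside $B_0(x_0,r+\delta)$. Let $\chi$ solve
$\Box\chi=0$ starting from $\chi_0$, and put $w=1+tR$. By Lemma \ref{hess},
\eqref{decay}, \eqref{sqrt} and (F2), for $t\leq\hat T$ with $\hat T$ small
we have $\chi\geq\frac12$ on $B_0(x_0,r)$, and everywhere
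$$\chi\leq1,\qquad|\nabla\chi|\leq C,\qquad\tfrac12\leq w\leq C,\qquad
|\nabla w|\leq C/\sqrt t.$$
On the set $\{\chi>0\}$, and for $\lambda>0$ to be chosen, define
$$b=(1+\alpha_0)\,e^{\lambda t^{1/4}}\chi^{-2},\qquad S=\Ric+bw\,g.$$
Then $S$ is positive at $t=0$. It is also positive wherever $\chi$ is small
enough, because $\Ric$ is bounded on the compact set $N\times[0,T]$. So if
$S$ is not always positive, there is a first point of failure, and
Lemma \ref{touch} applies there with $H=0$ and $\eta=tb$. The terms $bR$ on
the two sides of \eqref{key} cancel, leaving
$$w\,\Box b\leq wb^2+2\langle\nabla b,\nabla w\rangle.$$
Now $\Box b=b\big(\frac\lambda4t^{-3/4}-6\chi^{-2}|\nabla\chi|^2\big)$ and
$\nabla b=-2b\chi^{-1}\nabla\chi$. Dividing by $wb$ gives
$$\tfrac\lambda4\,t^{-3/4}\leq b+C\chi^{-2}+C\chi^{-1}t^{-1/2}.$$
At this point $-bw$ is an eigenvalue of $\Ric$, so \eqref{sqrt} implies
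$\chi^{-2}\leq b\leq2L/\sqrt t$. The right-hand side is therefore at most
$Ct^{-3/4}$, which is a contradiction if $\lambda=\lambda(A,L,\delta)$ is
large. For this $\lambda$ we conclude that
$\Ric\geq-bw\geq-4C(1+\alpha_0)e^\lambda$ on $B_0(x_0,r)$.
\end{proof}

\section{Distance and volume estimates}

We begin by recalling an estimate of Hamilton \cite[\S17]{H95f} and Perelman
\cite[\S8.3]{P}. If $\Gamma$ is a unit speed minimising geodesic in a
three-manifold with $\Ric\leq\Lambda^2$, then
\begin{equation}\label{geod}
\int_\Gamma\Ric(\dot\Gamma,\dot\Gamma)\leq6\Lambda.
\end{equation}
This is clear if the length $l$ of $\Gamma$ is at most $2/\Lambda$. Otherwise
let $\phi(s)=\min\{\Lambda s,1,\Lambda(l-s)\}$. The second variation formula
gives $\int\phi^2\,\Ric(\dot\Gamma,\dot\Gamma)\leq2\int(\phi')^2=4\Lambda$,
while $\int(1-\phi^2)\Ric(\dot\Gamma,\dot\Gamma)\leq2\Lambda$.

\begin{lemma}[Distance estimates]\label{dist}
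Assume \eqref{decay} and \eqref{sqrt}, and put $\beta=17$. For $t\in[0,T]$
we have $g(t)\leq e^{4L\sqrt t}g(0)$ and
\begin{equation}\label{d1}
d_0-\beta\sqrt{At}\leq d_t\leq e^{2L\sqrt t}d_0.
\end{equation}
Moreover, there is $\gamma=\gamma(A)$ such that
\begin{equation}\label{d2}
d_0(x,y)\leq\gamma\,\big[d_t(x,y)\big]^{\frac1{1+4A}}
\qquad\text{whenever }d_0(x,y)\leq1.
\end{equation}
\end{lemma}

\begin{proof}
The upper bounds follow by integrating $\partial_tg\leq2Lt^{-1/2}g$. The
function $t\mapsto d_t(x,y)$ is Lipschitz, and where it is differentiable its
derivative is $-\int_\Gamma\Ric(\dot\Gamma,\dot\Gamma)$ for a minimising
geodesic $\Gamma$. By \eqref{geod} this is at least $-6\sqrt{2A/t}$, and
integration completes \eqref{d1}.

For \eqref{d2}, let $D=d_0(x,y)\in(0,1]$ and $\tau=D^2/(4\beta^2A)$. If
$t\leq\tau$ then $d_t(x,y)\geq D/2$ by \eqref{d1}. If $t\geq\tau$ then
$\Ric\leq2A/t$ gives $d_t\geq(\tau/t)^{2A}d_\tau$. In both cases,
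$d_t(x,y)\geq\frac12\tau^{2A}D=\frac12(4\beta^2A)^{-2A}D^{1+4A}$.
\end{proof}

Volume is lost at the rate $R$, and the pointwise bound $R\leq6A/t$ just
fails to be integrable. On average $R$ is much smaller. In a noncollapsed
manifold a definite fraction of all directions start long minimising
geodesics, and \eqref{geod} limits the curvature along each of them.

\begin{lemma}[Averaging lemma]\label{int}
Let $r,\nu>0$ and $\Lambda\geq1/r$. Let $(N^3,g)$ be closed, with
$-r^{-2}\leq\Ric\leq\Lambda^2$ and $\VolB(x,r)\geq\nu r^3$ for all $x$. Then
for each open set $\Omega$, with $r$-neighbourhood $\Omega^r$,
$$\int_\Omega R\,d\mu\leq C(\nu)\,\frac\Lambda r\,\mu(\Omega^r).$$
\end{lemma}

\begin{proof}
Rescale so that $r=1$. In polar coordinates, up to the cut locus and for
radii $s\leq1$, the volume density is at most $\sinh^2s\leq2s^2$. In
particular $\nu\leq8\pi/3$, so $\delta:=(\nu/8\pi)^{1/3}<1$. Let $E$ be the
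closed set of unit tangent vectors whose geodesics minimise on $[0,\delta]$,
and let $|E_x|$ be the area of its fibre over $x$. Then
$\nu\leq\VolB(x,1)\leq\frac{8\pi}3\delta^3+\frac23|E_x|$, and so
$|E_x|\geq\nu$.

For unit vectors $\xi$, put $q(\xi)=\Ric(\xi,\xi)+1\geq0$. If $e$ is a unit
eigenvector for the largest eigenvalue of $\Ric$ at $x$, then
$q(\xi)\geq\frac13R(x)\langle\xi,e\rangle^2$. The band
$\{|\langle\xi,e\rangle|<\delta^3\}$ in the unit sphere has area
$4\pi\delta^3=\nu/2$, so it misses at least half of $E_x$. Hence
\begin{equation}\label{fibre}
\int_{E_x}q\geq\tfrac16\nu\delta^6R(x).
\end{equation}

Define $F$ on the unit tangent bundle to be $q$ at vectors of $E$ based in
$\Omega$, and zero elsewhere. The geodesic flow $\Phi_s$ preserves the
Liouville measure $d\xi$, so
$$\delta\int F\,d\xi=\int\Big(\int_0^\delta F(\Phi_s\xi)\,ds\Big)d\xi.$$
The inner integral vanishes unless $\xi$ is based in $\Omega^1$. When it does
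not vanish, let $s_0$ be the first $s\in[0,\delta]$ with $\Phi_s\xi\in E$. The
geodesic minimises on $[s_0,s_0+\delta]$, so by \eqref{geod} the inner
integral is at most
$\int_{s_0}^{s_0+\delta}q(\Phi_s\xi)\,ds\leq7\Lambda$. Thus
$\delta\int F\,d\xi\leq28\pi\Lambda\,\mu(\Omega^1)$. Integrating
\eqref{fibre} over $\Omega$ finishes the proof.
\end{proof}

In the next lemma it is essential that the volume bounds do not involve $A$
or $L$, although the time for which they hold does.

\begin{lemma}[Persistence of volume]\label{persist}
Assume \eqref{decay} and \eqref{sqrt}, and that $g(0)$ satisfies
\eqref{ahl}. There is $\hat T=\hat T(A,L,K)\in(0,1]$ such that for
$t\leq\min\{T,\hat T\}$ the estimate \eqref{vol} holds, and
\begin{equation}\label{ratio}
\VolB_{g(t)}(x,r)\geq\frac{r^3}{32K}
\qquad\text{for all }x\in N,\ r\leq\sqrt t.
\end{equation}
\end{lemma}

\begin{proof}
Put $r_s=2s^{1/3}$. Take $\hat T$ so small that for $0<s\leq\hat T$,
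$$s^{1/3}\leq\frac1{4K},\qquad e^{2L\sqrt s}\leq2,\qquad
\frac L{\sqrt s}\leq r_s^{-2},\qquad\beta\sqrt{As}\leq s^{1/3}.$$
Then $d_s\leq2d_0$ and $\mu_s\leq8\mu_0$, by Lemma \ref{dist}.

Let $t_*\in[0,\min\{T,\hat T\}]$ be maximal such that \eqref{vol} holds on
$[0,t_*]$, and consider $s\in(0,t_*]$. Since
$B_0(x,s^{1/3})\subset B_s(x,r_s)$, we have
\begin{equation}\label{rs}
\VolB_{g(s)}(x,r_s)\geq\frac{r_s^3}{16K}\ \text{ for all }x,\qquad
-r_s^{-2}\leq\Ric_{g(s)}\leq\frac{2A}s.
\end{equation}
Let $\Omega=B_0(x,\rho)$, where $t_*^{1/3}\leq\rho\leq1/(4K)$. By \eqref{d1},
the $r_s$-neighbourhood of $\Omega$ with respect to $g(s)$ lies in
$B_0(x,4\rho)$, and so its $\mu_s$-measure is at most $8K(4\rho)^3$.
Lemma \ref{int}, with $r=r_s$ and $\Lambda=\sqrt{2A/s}$, now gives
$$-\frac d{ds}\mu_s(\Omega)=\int_\Omega R\,d\mu_s
\leq C(A,K)\,s^{-5/6}\rho^3.$$
This is integrable in $s$. After reducing $\hat T$ in terms of $A$ and $K$,
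we deduce from \eqref{ahl} that $\mu_{t_*}(\Omega)\geq\frac3{4K}\rho^3$. By
smoothness, $\mu_t\geq\frac23\mu_{t_*}$ for $t$ close to $t_*$. So
\eqref{vol} would persist beyond $t_*$, unless $t_*=\min\{T,\hat T\}$, which
must therefore be the case. Finally, \eqref{ratio} follows from \eqref{rs} by
Bishop--Gromov, since $\sqrt t\leq r_t$.
\end{proof}

\section{Proof of the Closed Existence Theorem \ref{closed}}

The remaining ingredient is that noncollapsing forces curvature decay. This
is the argument of Perelman \cite[\S11]{P} that is used in
\cite[Lemma 2.1]{ST1} and \cite[Proposition 3.1]{Lee}. On a closed manifold
no point-picking is needed.

\begin{lemma}\label{blow}
For each $\nu>0$ there is $A_0(\nu)\geq1$ such that the following holds. If
a Ricci flow on a closed three-manifold, for $t\in[0,T]$, satisfies
$\VolB_{g(t)}(x,r)\geq\nu r^3$ for all $x$, $t$ and $r\leq\sqrt t$, then
$|\Rm|\leq A_0/t$.
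\end{lemma}

\begin{proof}
Otherwise there are such flows $g_i(t)$ for which
$A_i:=\max t|\Rm|\to\infty$. Let the maximum be attained at $(x_i,t_i)$, and
put $Q_i=A_i/t_i$. For $t\in[-A_i/2,0]$, the flows $Q_i\,g_i(t_i+t/Q_i)$ have
$|\Rm|\leq2$, and their balls of radius $r\leq\sqrt{A_i/2}$ have volume at
least $\nu r^3$. Also $|\Rm|(x_i,0)=1$. By (F3) a subsequence converges to a
nonflat ancient flow that contradicts (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Put $A=2A_0(1/(32K))$. Let $L=L(A,K)$ come from Lemma \ref{global}, and let
$T$ be the time $\hat T(A,L,K)$ from Lemma \ref{persist}. All three depend
only on $K$.

Consider the maximal flow from $\tilde g$. Let $T'$ be the supremum of the
times up to which it exists and satisfies $|\Rm|\leq A/t$. By (F1), $T'>0$.
Suppose that $T'\leq T$. On each compact subinterval of $[0,T')$ starting at
$0$, Lemmata \ref{global}, \ref{persist} and \ref{blow} apply in turn, and
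give $|\Rm|\leq A/(2t)$. By (F1) the flow extends past $T'$, and by
continuity so does the bound $|\Rm|\leq A/t$. This contradiction shows that
$T'>T$. Lemmata \ref{global} and \ref{persist} supply the other conclusions.
\end{proof}

\section{Proof of the Mollification Theorem \ref{moll}}

We first put the ball inside a closed manifold in an arbitrary way. We then
magnify everything outside the ball so much that the arbitrary choices no
longer affect any constant.

\begin{lemma}[Closing-up lemma]\label{close}
Under the hypotheses of Theorem \ref{moll}, there are a closed manifold
$(N^3,\tilde g)$ and a function $f_0$ satisfying \eqref{BE} and \eqref{ahl}
with $K=K(\alpha_0,v_0,\ep)$, such that $B_{g_0}(x_0,1-\ep/2)$ is embedded
in $N$ as the ball $B_{\tilde g}(x_0,1-\ep/2)$, with $\tilde g=g_0$ there.
\end{lemma}

\begin{proof}
Choose a compact connected smooth domain in $M$ whose interior contains
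$\overline{B_{g_0}(x_0,1)}$. Let $N$ be its double, or the domain itself if
its boundary is empty. Let $\bar g$ be any metric on $N$ that equals $g_0$
near $\overline{B_{g_0}(x_0,1)}$. Balls about $x_0$ of radius at most $1$ are
the same for $\bar g$ as for $g_0$. In this proof, unlabelled quantities
refer to $\bar g$, and the constants $C$ and $C_1$ depend only on $\alpha_0$,
$v_0$ and $\ep$.

\medskip\noindent\emph{The conformal factor.}
Fix a smooth nonincreasing function $\theta$ that equals $1$ on
$[0,1-\ep/2]$ and $0$ on $[1-\ep/4,\infty)$, and put
$u=\theta(d(x_0,\cdot))$. Then $u$ is $C$-Lipschitz, and Laplacian comparison
in $B(x_0,1)$ gives $\Delta u\geq-C$ on $N$ in the sense of distributions.
The smooth functions $u_s=e^{s\Delta}u$ inherit the bound
$\Delta u_s\geq-C$. Fix $s>0$ so small, depending on $\bar g$, that also
$|\nabla u_s|\leq2C$ and $|u_s-u|\leq\frac14$.

Next, fix $\delta\in(0,1)$ so small, again depending on $\bar g$, that
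\begin{equation}\label{delta}
\delta^2\,\Ric\geq-1,\qquad r^3\leq\VolB(x,r)\leq5r^3
\quad\text{for all }x\in N,\ r\leq\delta.
\end{equation}
Let $\zeta$ be a fixed smooth nondecreasing function that equals $0$ on
$(-\infty,\frac14]$ and $1$ on $[\frac34,\infty)$, and put
$\psi=\delta+(1-\delta)\zeta(u_s)$. Then $\delta\leq\psi\leq1$, with $\psi=1$
on $B(x_0,1-\ep/2)$ and $\psi=\delta$ outside $B(x_0,1-\ep/4)$. By the chain
rule,
$$|\nabla\psi|\leq C_1,\qquad\Delta\psi\geq-C_1.$$
Define $f_0=-\log\psi$ and $\tilde g=e^{2f_0}\bar g=\psi^{-2}\bar g$. The
assertion about $B_{g_0}(x_0,1-\ep/2)$ is then clear.

\medskip\noindent\emph{Verification of \eqref{BE}.}
We have $|\nabla f_0|_{\tilde g}=|\nabla\psi|\leq C_1$. The conformal change
formulae in dimension three are
\begin{align*}
\Ric_{\tilde g}&=\Ric-\nabla^2f_0+df_0\otimes df_0
-(\Delta f_0+|\nabla f_0|^2)\,\bar g,\\
\nabla^2_{\tilde g}f_0&=\nabla^2f_0-2\,df_0\otimes df_0+|\nabla f_0|^2\,\bar g.
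\end{align*}
Their sum is \eqref{conf}. If $\kappa$ denotes the least eigenvalue of
$\Ric$, it follows that
$$\Ric_{\tilde g}+\nabla^2_{\tilde g}f_0
\geq\big(\psi^2\kappa+\psi\Delta\psi-2|\nabla\psi|^2\big)\,\tilde g.$$
Here $\psi^2\kappa\geq-\alpha_0$ on $B(x_0,1)$, and $\psi^2\kappa\geq-1$
elsewhere by \eqref{delta}. This proves \eqref{BE}.

\medskip\noindent\emph{Verification of \eqref{ahl}.}
We claim that
\begin{equation}\label{barvol}
C^{-1}r^3\leq\VolB(x,r)\leq Cr^3
\qquad\text{for all }x\in N,\ r\leq\tfrac\ep8\psi(x).
\end{equation}
For $x\notin B(x_0,1-\ep/4)$ this is contained in \eqref{delta}. For
$x\in B(x_0,1-\ep/4)$, Bishop--Gromov applies on
$B(x,\ep/4)\subset B(x_0,1)$. It gives the upper bound, and reduces the lower
bound to one for $\VolB(x,\ep/8)$. If $x=x_0$, that follows from
\eqref{hyp}. If $x,x'\in B(x_0,1-\ep/4)$ and $d(x,x')\leq\ep/8$, then
$$\VolB(x',\ep/8)\geq C^{-1}\VolB(x',\ep/4)\geq C^{-1}\VolB(x,\ep/8).$$
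Any point of $B(x_0,1-\ep/4)$ is reached from $x_0$ in at most $1+8/\ep$ such
steps along a minimising geodesic, so the claim holds.

Now let $r\leq\min\{1/(4C_1),\ep/16\}$. On $B(x,2r\psi(x))$ we have
$\frac12\leq\psi/\psi(x)\leq\frac32$. Therefore
$$B\big(x,\tfrac12r\psi(x)\big)\subset B_{\tilde g}(x,r)\subset
B\big(x,2r\psi(x)\big),$$
and on these balls the measure of $\tilde g$ is within a factor $8$ of
$\psi(x)^{-3}$ times that of $\bar g$. Together with \eqref{barvol}, this
gives \eqref{ahl} for large enough $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moll}]
Apply Theorem \ref{closed} to the manifold from Lemma \ref{close}. We obtain
a flow $g(t)$ on $N$, and constants $T,A,L$ depending only on $\alpha_0$,
$v_0$ and $\ep$. We show that its restriction to $\B=B_0(x_0,1-\ep)$ has the
required properties, with $c_0=A$.

Part (iii) holds on all of $N$, by (F2). Part (ii) is Lemma \ref{local} with
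$r=1-\ep$ and $\delta=\ep/2$, after reducing $T$. Reduce $T$ further so that
$$\beta\sqrt{AT}\leq\ep/2,\qquad e^{2L\sqrt T}\leq1+\ep,\qquad
T\leq(4K)^{-3}.$$
By \eqref{d1}, we then have on $N$ that
\begin{equation}\label{close_d}
d_0-\ep/2\leq d_t\leq(1+\ep)\,d_0\qquad\text{for all }t\in[0,T].
\end{equation}
It follows that
$$B_0\big(x_0,\tfrac1{4K}\big)\subset B_t(x_0,1-2\ep)\subset
B_0\big(x_0,1-\tfrac32\ep\big)\subset\subset\B.$$
So $g(t)$-balls about $x_0$ of radius at most $1-2\ep$ are the same in $\B$
as in $N$, and \eqref{vol} gives (i) with $v=(4K)^{-3}/(2K)$.

For (iv), let $x,y\in B_s(x_0,\frac12-2\ep)$. By \eqref{close_d}, both points
lie in $B_0(x_0,\frac12-\frac32\ep)$, and hence in $B_t(x_0,\frac12-\ep)$ for
every $t$. By the triangle inequality, a minimising geodesic of $(N,g(t))$
between them stays in $B_t(x_0,1-2\ep)\subset\B$. Thus their distance in
$(\B,g(t))$ equals $d_t(x,y)$, and is attained as claimed. Likewise, a path
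between them in $(M,g_0)$ of length less than $1-2\ep$ stays in $\B$, so
$d_{g_0}(x,y)=d_0(x,y)<1$. The lower bound and the H\"older estimate are now
\eqref{d1} and \eqref{d2}. Finally, (ii) gives $g(t)\leq e^{2\alpha t}g_0$ on
$\B$. Measuring a minimising $g_0$-geodesic with respect to $g(t)$ yields
$d_t(x,y)\leq e^{\alpha t}d_{g_0}(x,y)$.
\end{proof}

\begin{rmk}
The same proof gives the local existence theorem \cite[Theorem 1.6]{ST2}.
There one assumes $\Ric\geq-\alpha_0$ on
$B_{g_0}(x_0,s_0)\subset\subset M$, where $s_0\geq4$, and that all unit balls
centred in $B_{g_0}(x_0,s_0-1)$ have volume at least $v_0$. In
Lemma \ref{close}, let $\theta$ decrease from $1$ to $0$ on
$[s_0-\frac32,s_0-1]$. The chain of balls is no longer needed, and $K$ is
independent of $s_0$. Now apply Theorem \ref{closed}, followed by
Lemma \ref{local} with $r=s_0-2$ and $\delta=\frac12$.
\end{rmk}

\section{Ricci limit spaces in 3D}

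\begin{proof}[Proof of Corollary \ref{limit}]
Given $x\in X$, choose $x_i\in M_i$ converging to $x$. By Bishop--Gromov,
$\VolB_{g_i}(x_i,1)$ has a uniform positive lower bound. The previous
section, with $\ep=1/20$, gives closed flows $(N_i,g_i(t))$, $t\in[0,T]$,
with uniform estimates, such that $B_{g_i}(x_i,1/10)$ and
$B_{g_i(0)}(x_i,1/10)$ are isometric as metric spaces. By (F3), a subsequence
converges to a complete flow $(N,g(t),x_\infty)$, $t\in(0,T]$, by means of
embeddings $\varphi_i$ of an exhaustion of $N$.

For each $t>0$, the functions $\varphi_i^*d_{g_i(t)}$ converge locally
uniformly to $d_{g(t)}$. Since $t$ can be arbitrarily small, \eqref{d1} shows
that the functions $\varphi_i^*d_{g_i(0)}$ also converge locally uniformly,
to a limit $d$. By \eqref{close_d} and \eqref{d2}, we have $d_{g(T)}\leq2d$
everywhere, and
$$d\leq\gamma\,\big[d_{g(T)}\big]^{\frac1{1+4A}}
\qquad\text{wherever }d_{g(T)}\leq\tfrac12.$$
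So $d$ is a proper distance on $N$, locally bi-H\"older equivalent to
$d_{g(T)}$. For each $\rho>0$ and all large $i$,
$$B_{g_i(0)}(x_i,\rho)\subset B_{g_i(T)}(x_i,2\rho)\subset
\varphi_i\big(B_{g(T)}(x_\infty,3\rho)\big).$$
Hence $(N_i,d_{g_i(0)},x_i)\to(N,d,x_\infty)$ in the pointed
Gromov--Hausdorff sense. By uniqueness of limits, a neighbourhood of $x$ in
$(X,d_X)$ is isometric to a neighbourhood of $x_\infty$ in $(N,d)$. A smooth
chart of $N$ at $x_\infty$ provides the required chart of $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCW} R. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci
flow under almost non-negative curvature conditions.} Invent. Math.
{\bf 217} (2019) 95--126. arXiv:1707.03002.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the
geometry of complete Riemannian manifolds.} J. Differential Geom. {\bf 17}
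(1982) 15--53.

\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow.}
J. Differential Geom. {\bf 82} (2009) 363--382.

\bibitem{CLN} B. Chow, P. Lu and L. Ni, \emph{Hamilton's Ricci flow.}
Graduate Studies in Mathematics {\bf 77}, AMS, 2006.

\bibitem{DHP} H. Ding, S. Huang and Z. Peng, \emph{On an invariant curvature
cone along 4-dimensional Ricci flow.} arXiv:2605.10837.

\bibitem{H82} R. S. Hamilton, \emph{Three-manifolds with positive Ricci
curvature.} J. Differential Geom. {\bf 17} (1982) 255--306.

\bibitem{H95c} R. S. Hamilton, \emph{A compactness property for solutions of
the Ricci flow.} Amer. J. Math. {\bf 117} (1995) 545--572.

\bibitem{H95f} R. S. Hamilton, \emph{The formation of singularities in the
Ricci flow.} Surveys in Differential Geometry {\bf 2} (1995) 7--136.

\bibitem{HS} B.-X. Han and K.-T. Sturm, \emph{Curvature-dimension conditions
for diffusions under time change.} arXiv:1907.05761.

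\bibitem{Ho} R. Hochard, \emph{Short-time existence of the Ricci flow on
complete, non-collapsed 3-manifolds with Ricci curvature bounded from below.}
arXiv:1603.08726.

\bibitem{KZ} B. Kong and X. Zhu, \emph{Positive scalar curvature and volume
growth.} arXiv:2608.14438.

\bibitem{Lai} Y. Lai, \emph{Ricci flow under local almost non-negative
curvature conditions.} Adv. Math. {\bf 343} (2019) 353--392.

\bibitem{Lee} M.-C. Lee, \emph{Ricci flow under Kato-type curvature lower
bound.} arXiv:2304.02914.

\bibitem{LT} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles
along Ricci flow.} arXiv:2005.03189.

\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its
geometric applications.} arXiv:math/0211159.

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian
manifolds.} J. Differential Geom. {\bf 30} (1989) 223--301.

\bibitem{Si} M. Simon, \emph{Ricci flow of non-collapsed three manifolds
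whose Ricci curvature is bounded from below.} J. Reine Angew. Math.
{\bf 662} (2012) 59--94.

\bibitem{ST1} M. Simon and P. M. Topping, \emph{Local control on the geometry
in 3D Ricci flow.} J. Differential Geom. {\bf 122} (2022) 467--518.

\bibitem{ST2} M. Simon and P. M. Topping, \emph{Local mollification of
Riemannian metrics using Ricci flow, and Ricci limit spaces.} Geom. Topol.
{\bf 25} (2021) 913--948.

\bibitem{Sm} M. Smith, \emph{Integral Ricci curvature bounds for possibly
collapsed spaces with Ricci curvature bounded from below.} arXiv:1707.02031.

\bibitem{St} K.-T. Sturm, \emph{Distribution-valued Ricci bounds for metric
measure spaces, singular time changes, and gradient estimates for Neumann
heat flows.} arXiv:1910.13712.

\end{thebibliography}
\end{document}
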